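\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gn}{\mathcal{G}_n}
\newcommand{\Gnk}{\mathcal{G}_n^{k\text{-reg}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Bin}{Bin}

\title{Tight Dimension Bounds for\\ Neighborhood-Preserving Data Visualization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does a dataset become easier to draw when each point has only a few neighbors? We study the least doubling dimension of a metric space in which the edges of an $n$-vertex graph have length below $1$ and its non-edges have length at least $\alpha$. Snoeck, Bergam and Verma proved that typical graphs need dimension $\Omega(\log n)$ and that typical regular graphs of constant degree need $\Omega(\log n/\log\log n)$. We close the gap and find the dependence on $\alpha$. Put $m=\lceil\log_2(2/\alpha)\rceil$. For almost all graphs, the dimension is $\frac1m\log_2(n/\log_2 n)$ up to an additive constant. For almost all $k$-regular graphs, already at $k=3$, it lies between $\frac{1-o(1)}{m+11}\log_2 n$ and $\frac1m\log_2 n+4$. When the degree grows, we obtain the exact leading constant for most small $\alpha$. Expansion does not account for this barrier: some Ramanujan graphs need only $(1+o(1))\log_2 n/\log_2\log_2 n$ dimensions. Finally, a plot of a typical $k$-regular graph in $o(\log n)$ dimensions retains at most a $2/k+o(1)$ fraction of the edges, even if every point is allowed $n^{0.99}$ false neighbors. This fraction is attained on the line.
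\end{abstract}

\section{Introduction}

A t-SNE or UMAP plot \citep{tsne,umap} is usually read one neighborhood at a time: points drawn close together are taken to be similar. The neighborhood graphs behind such plots are sparse, often with a few dozen edges per point however large the dataset is. One might hope that this sparsity saves dimensions. We show that for typical graphs it saves at most a constant factor, even when the target space is designed for the graph at hand.

We work in the framework of \citet{sbv}. Let $\Gn$ be the set of simple graphs on a fixed set $V$ of $n$ vertices, and let $\Gnk\subseteq\Gn$ consist of the $k$-regular ones. We write $\dim(\X)$ for the doubling dimension of a metric space $(\X,\rho)$, see Section~\ref{sec:prelim}. Throughout, $\log$ is to base $2$.

\begin{definition}[\citealp{sbv}]\label{def:preserve}
Let $\alpha\in(0,2)$ and $G\in\Gn$. A map $f:V\to\X$ \emph{$\alpha$-preserves} $G$ if there is a threshold $r>0$ such that, for distinct $u,v\in V$,
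\[
u\sim v\implies\rho(f(u),f(v))<r,
\qquad\qquad
u\not\sim v\implies\rho(f(u),f(v))\ge\alpha r .
\]
The \emph{$\alpha$-preservation dimension} $\dim_\alpha(G)$ is the least value of $\dim(\X)$ over all metric spaces $\X$ that admit such a map.
\end{definition}

The main theorem of \citet{sbv} gives two lower bounds. For almost all $G\in\Gn$, and for almost all $G\in\Gnk$ with $n$ and $k\ge4$ even, respectively,
\begin{equation}\label{eq:old}
\dim_\alpha(G)\ge\frac{\log n-2}{2\log(8/\alpha)}
\qquad\text{and}\qquad
\dim_\alpha(G)=\Omega\Bigg(\frac{\log(n/k)}{\log\frac{\log n}{\log k}+\log(4/\alpha)}\Bigg).
\end{equation}
For constant $k$ and $\alpha$, the second bound falls short of the $O(\log n)$ upper bound by a factor of $\log\log n$.

It turns out that the dimension is governed by the number of times a unit radius must be halved before it is at most $\alpha/2$, namely
\[
m=m(\alpha):=\lceil\log(2/\alpha)\rceil .
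\]
Our results are the following.

\begin{itemize}
\item \textbf{Typical Graphs.} Almost all $G\in\Gn$ have $\dim_\alpha(G)=\frac1m\log(n/\log n)+O(1)$, with an error of at most $5$ for every $\alpha$, see Theorem~\ref{thm:main}(i). The leading constant is thus a step function of $\alpha$ that jumps at the powers of two.

\item \textbf{Typical Regular Graphs.} For every degree $3\le k\le n/6$, almost all $G\in\Gnk$ satisfy
\[
\frac{\log n-O(\log\log n)}{m+11}\le\dim_\alpha(G)\le\frac{\log n}{m}+4,
\]
see Theorem~\ref{thm:main}(ii). This determines the order in $n$, $k$ and $\alpha$ together, and the leading constants of the two sides agree as $\alpha\to0$. For growing $k$ we find the exact leading constant for most small $\alpha$, see Corollary~\ref{cor:exact}.

\item \textbf{Expanders.} For every $k\ge3$ there are $k$-regular Ramanujan graphs with $\dim_\alpha(G)=(1+o(1))\log n/\log\log n$, see Theorem~\ref{thm:ramanujan}. So the $\log\log n$ in \eqref{eq:old} cannot be removed by an argument that uses only the degree and the spectral gap.

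\item \textbf{Partial Preservation.} \citet{sbv} ask how much of a neighborhood graph can be kept in a given dimension. For typical regular graphs in $o(\log n)$ dimensions, the answer is two neighbors per point on average, whatever the constant degree $k\ge 3$, see Theorem~\ref{thm:partial}.
\end{itemize}

\section{Related Work}

\subsection{Metric Embeddings of Graphs}

The case $\alpha=1$ with a Euclidean target is essentially the sphericity of \citet{maehara}. For general normed targets, the nonlinear spectral gap estimate of \citet{naor} implies that bounded-degree expanders need $\Omega(\log n/\log\log\log n)$ dimensions. \citet{at}, who record this consequence, proved that a random regular graph of fixed degree is not a geometric graph in any normed space of dimension below $c\log n$. Theirs is the closest result to Theorem~\ref{thm:main}(ii), and we borrow two of its ideas. One is to measure each vertex at its own scale, given by the radius of a ball containing a prescribed number of vertices. The other is to locate these balls by a small random set of seeds.

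The proof of \citet{at} discretizes a fixed normed space and then takes a union bound over a net of the Banach--Mazur compactum. Arbitrary metric spaces admit no such union bound, because the target can encode the graph, as its shortest path metric does. For the same reason the Poincar\'e inequalities of \citet{adtt}, whose target is fixed before the graph is drawn, do not apply here. We instead extract from each embedding a short combinatorial summary that does not mention the target. Counting these summaries is a quantitative form of the edge--vertex entropy argument for random regular graphs, see \citet{bs}. To our knowledge, \eqref{eq:old} was the best previous bound for general metric targets.

Our upper bounds use hierarchically separated trees in the style of \citet{bartal}, with the internal nodes kept as points of the space. The metric in Theorem~\ref{thm:ramanujan} is a finite analogue of a warped cone \citep{roe} over a profinite completion \citep{sawicki}.

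\subsection{Data Visualization and Other Applications}

\citet{arora} show that t-SNE displays the clusters of a well-clustered input, and \citet{limossel} prove limitations of that algorithm. Like those of \citet{sbv}, our bounds concern all algorithms at once. \citet{venna} propose judging a plot by the precision and recall with which neighbors can be retrieved from it. Theorem~\ref{thm:partial} bounds the recall of a fixed distance threshold under a very weak assumption on its precision.

\section{Preliminaries}\label{sec:prelim}

Let $B_R(x)$ denote the open ball of radius $R$ about $x\in\X$. The \textbf{doubling dimension} $\dim(\X)$ is the least integer $d$ for which every ball $B_R(x)$ is covered by at most $2^d$ open balls of radius $R/2$ centered in $\X$. By iteration, $2^{id}$ balls of radius $2^{-i}R$ suffice.

Given $f:V\to\X$, we write $\rho(u,v)$ for $\rho(f(u),f(v))$, and set
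\[
V_R(v):=\{u\in V:\rho(u,v)<R\}.
\]
We rescale the metric so that the threshold is $r=1$, and call a pair $u,v$ \textbf{short} if $\rho(u,v)<1$. As in \citet{sbv}, $\kappa(G)$ is a largest clique of $G$ and $P(G)$ is a partition of $V$ into as few cliques as possible. We abbreviate
\[
L:=\log n,\qquad \sigma:=2^{m-1}\alpha\in[1,2),\qquad R_j:=1+24\cdot2^{-j}.
\]
The number $\sigma$ records where $\alpha$ sits between consecutive powers of two. We assume that $n$ exceeds a sufficiently large absolute constant, and that $kn$ is even whenever $\Gnk$ appears. Proofs not given in the text are in the appendices.

\subsection{An Elementary Observation}

The following is the covering argument behind \eqref{eq:old}, with the rounding kept.

\begin{observation}\label{obs:cover}
Let $f$ $\alpha$-preserve $G$ in a space of doubling dimension $d$. For $v\in V$ and $R\ge1$, the set $V_R(v)$ can be partitioned into at most $2^{d\lceil\log(2R/\alpha)\rceil}$ cliques.
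\end{observation}

\begin{proof}
That many balls of radius at most $\alpha/2$ cover $B_R(f(v))$. Two vertices mapped into one of them are at distance less than $\alpha$, and so are adjacent.
\end{proof}

\section{Preservation in General Metric Spaces}

\subsection{Lower Bounds}

We state the main theorem together with its upper bounds, which are constructed in Section~\ref{sec:upper}.

\begin{theorem}\label{thm:main}
Each of the following holds for all $\alpha\in(0,2)$ simultaneously, with $m=\lceil\log(2/\alpha)\rceil$.
\begin{enumerate}[label=(\roman*)]
\item For a $1-o(1)$ fraction of $G\in\Gn$,
\[
\frac{\log n-\log\log n}{m}-5\;\le\;\dim_\alpha(G)\;\le\;\frac{\log n-\log\log n}{m}+4 .
\]
The lower bound holds for at least a $1-2^{-n}$ fraction.
\item Let $3\le k\le n-2$. For at least a $1-2^{-kn}$ fraction of $G\in\Gnk$,
\[
\frac{\log(n/|\kappa(G)|)-14\log\log n-31}{m+11}\;\le\;\dim_\alpha(G)\;\le\;\frac{\log n}{m}+4 .
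\]
For the same graphs and every integer $j\ge3$, the denominator $m+11$ may be replaced by
\begin{equation}\label{eq:Dj}
D_j:=\max\big\{\lceil\log(2R_j/\alpha)\rceil,\;2j\big\}+\frac{2j}{k-2}.
\end{equation}
\end{enumerate}
\end{theorem}

Always $|\kappa(G)|\le k+1$, and for $k\le n/6$ almost all $G\in\Gnk$ have $|\kappa(G)|=O(\log n)$ (Lemma~\ref{lem:clique}). In this range the numerator in (ii) is therefore $\log n-O(\log\log n)$.

The lower bound in (i) comes from applying Observation~\ref{obs:cover} to a single neighborhood. In a cubic graph this yields nothing. The ball that holds all the vertices has radius about $\log n$, and halving that radius down to $\alpha$ is what costs the factor $\log\log n$ in \eqref{eq:old}.

We argue by compression instead. A low-dimensional embedding lets us sort the vertices into cells so that knowing the cell of a vertex leaves only $K$ candidates for each of its neighbors. Naming a cell costs a little more than $\log(n/K)$ bits per vertex, and it saves $\log(n/K)$ bits per edge. A $k$-regular graph has $k/2>1$ edges per vertex, so we come out ahead, which is impossible for a random graph. The next definition captures the information we record.

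\begin{definition}[sketch]
An \emph{$(N,K)$-sketch} is a partition of $V$ into at most $N$ \emph{cells}, together with a reflexive and symmetric relation on the cells, called being \emph{linked}. We require that the cells linked to any one cell contain at most $K$ vertices in total. The sketch \emph{covers} a pair of vertices if their cells are linked.
\end{definition}

The geometric half of the argument involves no graph.

\begin{lemma}\label{lem:sketch}
Let $f:V\to\X$ with $\dim(\X)=d$. Let $j\ge3$ and $1\le K<n$ be integers such that $|V_{R_j}(v)|\le K$ for all $v\in V$. Then some $(N,K)$-sketch with
$N=\lfloor (n/K)\,2^{jd}L^3\rfloor$
covers every short pair.
\end{lemma}

\begin{proof}
We construct a partition, and link two cells if they are equal or contain the two ends of a short pair. Every short pair is then covered. What needs proof is the bound on the number of cells and the bound $K$.

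\emph{Small components.} Let $\Gamma$ be the graph of short pairs. Take its components with at most $K$ vertices, and keep merging two groups as long as their union has at most $K$ vertices. At the end, at most one group has size at most $K/2$. This gives at most $2n/K+1$ cells, each of size at most $K$ and linked only to itself. Let $W$ be the set of remaining vertices.

\emph{Local scales.} For $v\in V$, let $R(v)$ be the least $R$ such that more than $K$ vertices $u$ satisfy $\rho(u,v)\le R$. The definition, the triangle inequality and the hypothesis give, in turn,
\begin{equation}\label{eq:R}
|V_{R(v)}(v)|\le K,\qquad R(u)\le R(v)+\rho(u,v),\qquad R(v)\ge R_j>1 .
\end{equation}
If $v\in W$, then $v$ lies in a connected subgraph of $\Gamma$ on $K+1$ vertices, so $R(v)<n$. Let $t(v)$ be the integer power of $9/8$ with $R(v)<t(v)\le\frac98R(v)$. On $W$ the function $t$ takes at most $6L+1$ values.

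\emph{Seeds.} Sample $\lceil(n/K)\ln n\rceil$ vertices independently and uniformly. For a fixed $v$, the probability that no sample is within distance at most $R(v)$ of $v$ is less than $1/n$. Hence there is a set $S$ of at most this size such that every $v$ has a seed $s(v)\in S$ with $\rho(v,s(v))\le R(v)<t(v)$.

\emph{Cells.} For each value $t$ and each $s\in S$, fix a cover of $B_t(f(s))$ by at most $2^{jd}$ balls of radius $2^{-j}t$. Label $v\in W$ by $t(v)$, by $s(v)$, and by one ball of the corresponding cover that contains $f(v)$. Vertices with the same label form a cell. The total number of cells is at most
\[
(6L+1)\,\lceil(n/K)\ln n\rceil\,2^{jd}+2n/K+1\;\le\;(n/K)\,2^{jd}L^3 .
\]
Put $\theta:=\frac94\cdot2^{-j}\le\frac9{32}$. If $u,v\in W$ share a cell, then
\begin{equation}\label{eq:celldiam}
\rho(u,v)<2^{1-j}t(v)\le\theta R(v).
\end{equation}

\emph{Links.} Let $v\in W$, and let $v'$ lie in a cell linked to the cell of $v$. Then $v'\in W$, and there are $u$ in the cell of $v$ and $u'$ in the cell of $v'$, possibly equal, with $\rho(u,u')<1$. By \eqref{eq:celldiam}, $\rho(v,u')<\theta R(v)+1$, so $R(u')<(1+\theta)R(v)+1$ by \eqref{eq:R}. Applying \eqref{eq:celldiam} once more,
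\[
\rho(v,v')<\theta R(v)+1+\theta R(u')<(2\theta+\theta^2)R(v)+1+\theta .
\]
The right side is at most $R(v)$. Indeed, $1-2\theta-\theta^2\ge0.35$ and $3+\theta\le3.3$, so
\[
\frac{1+\theta}{1-2\theta-\theta^2}=1+\frac{\theta(3+\theta)}{1-2\theta-\theta^2}\le1+10\theta\le R_j\le R(v).
\]
Thus all cells linked to the cell of $v$ lie inside $V_{R(v)}(v)$, which has at most $K$ vertices.
\end{proof}

The probabilistic half involves no geometry. Its one subtlety is that the links must be recorded too, and this is cheap only after the very small cells are discarded.

\begin{lemma}\label{lem:count}
Let $3\le k\le n-2$. At least a $1-2^{-kn}$ fraction of $G\in\Gnk$ have the following property. For all integers $N\ge1$ and $1\le K<n$ with $KN^2L^2\le n^2$, the number $e$ of edges of $G$ covered by any $(N,K)$-sketch satisfies
\[
e\log(n/K)\le n\log N+5kn .
\]
\end{lemma}

\begin{proof}
Fix $N$ and $K$, and note that $N\le n$. Call a cell \emph{large} if it has at least $n/(NL)$ vertices. The other cells hold at most $n/L$ vertices in total, and so meet at most $kn/L$ edges of $G$. To each sketch associate the graph $H$ on $V$ formed by the covered pairs with both ends in large cells.

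We first count the possible graphs $H$. There are at most $N^n$ ways to assign the vertices to cells. Each large cell is linked to at most $KNL/n$ large cells. Listing these links, with a blank symbol for padding, can be done in at most
\[
(N+1)^{KN^2L/n}\le2^{2KN^2L^2/n}\le4^n
\]
ways. So there are at most $(4N)^n$ graphs $H$.

Next fix $H$. Its degrees are at most $K-1$, so it contains at most a $K/n$ fraction of all pairs. Let $G'$ consist of $kn/2$ pairs drawn uniformly without replacement. Any prescribed $i$ of the draws all land in $H$ with probability at most $(K/n)^i$. Therefore, for every real $\tau\ge0$,
\[
\Prob\big[G'\text{ has at least }\tau\text{ edges in }H\big]\le2^{kn/2}(K/n)^{\tau}.
\]
Conditioned on being $k$-regular, $G'$ is uniform in $\Gnk$, and by Lemma~\ref{lem:regular} this event has probability at least $(4k)^{-n}$. The same estimate thus holds for a uniform $G\in\Gnk$ after multiplying by $(4k)^n$.

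Choose $\tau$ so that $\tau\log(n/K)=n\log N+4kn$. Take a union bound over $H$ and over the at most $n^2$ pairs $(N,K)$. Since $16k\le4^k$, the probability that some $H$ contains at least $\tau$ edges of $G$ is at most
\[
n^2\,(16k)^n\,2^{kn/2-4kn}\le n^2\,2^{-3kn/2}\le2^{-kn}.
\]
Outside this event every sketch has $e\le\tau+kn/L$. The claim follows because $\log(n/K)\le L$.
\end{proof}

Together the two lemmas give the inequality from which all our lower bounds for random regular graphs follow.

\begin{lemma}\label{lem:key}
Let $G$ have the property in Lemma~\ref{lem:count}, and let $f:V\to\X$ with $\dim(\X)=d$. Let $j\ge3$ and $K$ be integers with $2^{2jd}L^8\le K<n$ and $|V_{R_j}(v)|\le K$ for all $v$. Then the number $e$ of short edges of $G$ satisfies
\[
(e-n)\log(n/K)\le n\,(jd+3\log L+5k).
\]
\end{lemma}

\begin{proof}
The sketch of Lemma~\ref{lem:sketch} has $KN^2L^2\le n^2\,2^{2jd}L^8/K\le n^2$, so Lemma~\ref{lem:count} applies to it. It covers all short edges, and $\log N\le\log(n/K)+jd+3\log L$.
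\end{proof}

For the lower bound in Theorem~\ref{thm:main}(ii), we take $e=kn/2$ and choose $K$ using Observation~\ref{obs:cover}. The calculation is in Appendix~\ref{app:general}.

Normed spaces are a special case. By the usual volume argument, a normed space of linear dimension $D$ has doubling dimension at most $\lceil D\log5\rceil$. Taking $\alpha=1$ therefore recovers the theorem of \citet{at}, in the form $D\ge0.05\ln n$, and extends it to all degrees up to $n/6$.

\subsection{Upper Bounds}\label{sec:upper}

To match Observation~\ref{obs:cover}, a space must gain a full factor of about $2^d$ at each of the $m$ halvings. A grid in $\ell_\infty$, as used by \citet{sbv}, does not achieve this. We use trees whose internal nodes represent no data point and serve only as centers of covering balls.

\begin{proposition}\label{prop:upper}
Let $G\in\Gn$ and $p=|P(G)|$.
\begin{enumerate}[label=(\roman*)]
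\item If $\alpha\in(0,1)$, then $\dim_\alpha(G)\le\big\lceil\log\big(2\lceil p^{1/m}\rceil+1\big)\big\rceil\le\frac{\log p}{m}+4$.
\item If $\alpha\in[1,2)$, then $\dim_\alpha(G)\le\big\lceil\log\max\{p,\,|\kappa(G)|+1\}\big\rceil$.
\item If $\sigma<1+\alpha/2$ and all degrees are at most $k$, then $\dim_\alpha(G)\le\big\lceil\log\big(2\lceil n^{1/(m+1)}\rceil+k+1\big)\big\rceil$.
\end{enumerate}
\end{proposition}

Part (iii) shows that sparsity can help a little: when $\alpha$ is at or just above a power of two, a sparse graph gains one extra halving. This includes the whole range $\alpha\in[1,2)$, where bounded-degree graphs need at most $\frac12\log n+O(1)$ dimensions and typical graphs need $(1-o(1))\log n$. Comparing with \eqref{eq:Dj} gives exact asymptotics on both sides of this effect.

\begin{corollary}\label{cor:exact}
Fix $\alpha$ and let $k=k(n)\to\infty$. The following hold for a $1-o(1)$ fraction of $G\in\Gnk$.
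\begin{enumerate}[label=(\roman*)]
\item If $\sigma\ge1+24\sqrt\alpha$ and $k\le n/6$, then $\dim_\alpha(G)=(1+o(1))\dfrac{\log n}{m}$.
\item If $\sigma<1+\alpha/2$, $\alpha<2^{-7}$ and $k\le n^{1/(m+1)}$, then $\dim_\alpha(G)=(1+o(1))\dfrac{\log n}{m+1}$.
\end{enumerate}
\end{corollary}

The condition in (i) holds on all but an $O(2^{-i/2})$ fraction of the interval $[2^{-i},2^{-i+1})$. Part (ii) covers $\alpha=2^{-i}$ for every $i\ge8$.

\section{Preservation of Expanders}

The second bound in \eqref{eq:old} uses only the degree of a random regular graph and the diameter bound implied by its spectral gap. One might expect a better use of expansion to give $\Omega(\log n)$, as it does for Euclidean targets. This fails even for optimal expanders. Recall that a connected bipartite $k$-regular graph is \emph{Ramanujan} if all its adjacency eigenvalues other than $\pm k$ are at most $2\sqrt{k-1}$ in absolute value.

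\begin{theorem}\label{thm:ramanujan}
For every $k\ge3$ there are bipartite $k$-regular Ramanujan graphs $G_h$ on $n=k2^{h+1}$ vertices such that, for each fixed $\alpha\in(0,2)$, as $h\to\infty$,
\[
\dim_\alpha(G_h)=(1+o(1))\,\frac{\log n}{\log\log n}.
\]
\end{theorem}

The graphs form a tower of $2$-lifts. A fiber over a lower graph in the tower may be very large, yet its neighbors lie in only $k$ other fibers. We can therefore shrink the fibers of about $\log\log n$ different levels, one level per distance scale, and spread the $\log n$ bits that identify a vertex evenly over these scales. Lemma~\ref{lem:count} says that a random regular graph has no comparable partition. The details are in Appendix~\ref{app:expander}.

\section{Partial Preservation}

Definition~\ref{def:preserve} tolerates no errors, while a practical plot both loses true neighbors and introduces false ones. Lemma~\ref{lem:key} allows for both kinds of error.

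\begin{theorem}\label{thm:partial}
Let $0<\epsilon\le1/2$, $n\ge n_0(\epsilon)$ and $3\le k\le n-2$. At least a $1-2^{-kn}$ fraction of $G\in\Gnk$ have the following property. Let $f:V\to\X$ be any map into a metric space of doubling dimension $d$, and let $r>0$ satisfy $|V_r(v)|\le n^{1-\epsilon}$ for all $v\in V$. Then the fraction of edges $uv$ of $G$ with $\rho(u,v)<r$ is at most
\[
\frac2k+\frac{12\,(d+\log\log n)}{\epsilon\log n}.
\]
\end{theorem}

The constant $2/k$ is optimal. For fixed $k\ge3$, almost all $G\in\Gnk$ are Hamiltonian \citep{rw}. Place the vertices at consecutive integers along a Hamilton path and take $r=3/2$. This retains $n-1$ of the $kn/2$ edges and creates no false neighbors. In terms of the fraction of edges retained, then, no space of dimension $o(\log n)$ does asymptotically better than the line.

\section{Discussion}

For typical inputs, we now know the order of the preservation dimension at every degree from $3$ to $n/6$, and for dense random graphs we know its value up to an additive constant. Our lower bounds use the randomness of the graph in an essential way, as Theorem~\ref{thm:ramanujan} shows they must use more than expansion. They do not say that neighborhood graphs of real data, which may have strong local structure, are equally hard.

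We have not determined the leading constant when both $k$ and $\alpha$ are fixed. For cubic graphs and $\alpha=1$, our bounds place $\dim_\alpha(G)/\log n$ between $1/12$ and $1/2$ asymptotically. For growing degree and small $\alpha$, the transition in Corollary~\ref{cor:exact} occurs somewhere between $\sigma=1+\alpha/2$ and $\sigma=1+24\sqrt\alpha$, and we do not know where. It would also be interesting to have an explicit bounded-degree family with $\dim_\alpha(G)=\Omega(\log n)$, or an efficiently checkable certificate that a given graph has no good sketch.

\appendix

\section{Useful Supporting Results}

\begin{lemma}\label{lem:regular}
For $3\le k\le n-2$, a uniformly random graph on $V$ with $kn/2$ edges is $k$-regular with probability at least $(4k)^{-n}$.
\end{lemma}

\begin{proof}
\citet{lw} prove that, uniformly over $1\le k\le n-2$ with $kn$ even,
\[
|\Gnk|=(1+o(1))\,e^{1/4}\binom{n-1}{k}^{n}\binom{\binom n2}{kn/2}\bigg/\binom{n(n-1)}{kn}.
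\]
Put $p=k/(n-1)$. For large $n$, the probability in question is therefore at least
\[
\frac{\binom{n-1}{k}^n}{\binom{n(n-1)}{kn}}
=\frac{\Prob[\Bin(n-1,p)=k]^n}{\Prob[\Bin(n(n-1),p)=kn]}
\ge\Prob[\Bin(n-1,p)=k]^n .
\]
The distribution $\Bin(n-1,p)$ has mean and mode $k$. By Markov's inequality it puts mass at least $1/2$ on $\{0,\dots,2k-1\}$, so its mode has mass at least $1/(4k)$.
\end{proof}

\begin{lemma}\label{lem:clique}
For $3\le k\le n/6$, at least a $1-n^{-4L}$ fraction of $G\in\Gnk$ have $|\kappa(G)|\le\lceil4L\rceil$.
\end{lemma}

\begin{proof}
We use a standard switching. Let $s=\lceil4L\rceil+1$, and assume $s\le k+1$, as otherwise there is nothing to prove. Fix a set $S$ of $s$ vertices, a set $F$ of pairs in $S$, and a further pair $uv$ in $S$. Among the graphs of $\Gnk$ containing $F$, let $\mathcal A$ be those that contain $uv$ and $\mathcal B$ those that do not.

Given $G\in\mathcal A$, choose an ordered edge $(x,y)$ with $x,y\notin S$, $x\not\sim u$ and $y\not\sim v$. There are at least $kn-2k(2k+1)\ge k^2$ choices. Replacing the edges $uv,xy$ by $ux,vy$ produces a graph in $\mathcal B$. Each graph in $\mathcal B$ arises in at most $k^2$ ways, since $x$ and $y$ must be neighbors of $u$ and $v$ in it. Hence $|\mathcal A|\le|\mathcal B|$.

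Exposing the pairs of $S$ one at a time, $S$ is a clique with probability at most $2^{-\binom s2}\le n^{-2s}$. A union bound over $S$ finishes the proof.
\end{proof}

Let $T(q,h)$ be the complete $q$-ary tree of depth $h$, with its leaves at level $0$. Give the leaves \emph{height} $0$ and the nodes at level $i\ge1$ height $2^{i-2}\alpha$. The length of an edge is the difference of the heights of its ends. We regard the set of all nodes as a metric space under the path metric $\rho$. The following facts are immediate.
\begin{itemize}[nosep]
\item Every edge has length at least $\alpha/2$, and at least the height of its lower end.
\item The height of a child is at most half the height of its parent.
\item The distance from a node to any of its descendants is at most its height.
\end{itemize}

\begin{lemma}\label{lem:tree}
Every ball $B_R(x)$ in $T(q,h)$ is covered by at most $2q+1$ balls of radius $R/2$.
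\end{lemma}

\begin{proof}
Let $z$ be the highest ancestor of $x$ in $B_R(x)$, where $z=x$ is allowed. The ball lies in the subtree of $z$. If $z\ne x$, let $z'$ be the child of $z$ whose subtree contains $x$. As centers we take $z$, the children of $z$, and the children of $z'$ if $z'$ is defined.

Let $y\in B_R(x)$ be a node that is not a center, and let $b$ be the child of $z$ above $y$. If $z=x$ or $b\ne z'$, then the path from $x$ to $y$ passes through $z$ and then $b$. Since $\rho(b,y)\le\operatorname{height}(b)\le\rho(z,b)$, we get $\rho(b,y)\le\rho(x,y)/2<R/2$. If $b=z'$, let $c$ be the child of $z'$ above $y$. Then
\[
\rho(c,y)\le\operatorname{height}(c)\le\tfrac12\operatorname{height}(z')\le\tfrac12\rho(z',z)\le\tfrac12\rho(x,z)<R/2 .\qedhere
\]
\end{proof}

\section{Omitted Proofs}

\subsection{Proofs from Preservation in General Metric Spaces}\label{app:general}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
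Each space below is the node set of a weighted graph, with the metric $\rho=\min\{\rho_0,\tau\}$. Here $\rho_0$ is the shortest path distance, infinite between components, and $\tau$ is a cap. Balls of radius at most $\tau$ are the same for $\rho$ and $\rho_0$. The threshold is always $r=1$.

\emph{Part (i).} Here $m\ge2$. Let $q=\lceil p^{1/m}\rceil$, take $q$ disjoint copies of $T(q,m-1)$, and set $\tau=\sigma/2\in[\alpha,1)$. There are $q^m\ge p$ leaves. Send each clique of $P(G)$ to its own leaf. All distances are below $1$, and non-neighbors go to distinct leaves, which are at least $\alpha$ apart. So $G$ is $\alpha$-preserved.

A ball of radius $R\le\tau$ is covered by $2q+1$ balls of radius $R/2$, by Lemma~\ref{lem:tree}. The roots have height $\tau/2$, so for $R>\tau$ the $q$ balls of radius $R/2$ about the roots cover the whole space. The second inequality follows from $2q+1\le5p^{1/m}$.

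\emph{Part (ii).} Give each edge of $G$ length $\alpha/2<1$. For each clique of $P(G)$, add a new node, its hub, joined to the members of the clique by edges of length $\alpha/4$. Set $\tau=\alpha$. A path between two vertices of $G$ splits into steps of length $\alpha/2$, each along an edge of $G$ or through a hub, and each step joins adjacent vertices. Non-neighbors need two steps, so $G$ is $\alpha$-preserved.

For $R>\alpha/2$, the $p$ balls of radius $R/2$ about the hubs cover the space. A ball of radius $R\le\alpha/2$ contains only its center and nodes joined to the center by a hub edge, so it has at most $|\kappa(G)|+1$ points.

\emph{Part (iii).} Let $q=\lceil n^{1/(m+1)}\rceil$, take $q$ disjoint copies of $T(q,m)$, and identify $V$ with $n$ of the $q^{m+1}$ leaves. Add the edges of $G$ with length $\sigma-\alpha/2$, which lies in $[\alpha/2,1)$ by hypothesis. Set $\tau=\sigma\ge\alpha$. Every edge of the weighted graph has length at least $\alpha/2$, and a path between non-neighbors has at least two edges. So $G$ is $\alpha$-preserved.

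The roots have height $\sigma/2$, so for $R>\sigma$ the $q$ balls of radius $R/2$ about them cover the space. A path that uses an edge of $G$ together with any other edge has length at least $\sigma$. Hence a ball of radius $R\le\sigma$ consists of a ball in one tree and at most $k$ further points. The added edges only shorten distances, so by Lemma~\ref{lem:tree} it is covered by $2q+1+k$ balls of radius $R/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $G$ be uniform in $\Gn$.

\emph{Lower bound.} By Hoeffding's inequality, $G$ has at least $n^2/6$ edges with probability $1-e^{-\Omega(n^2)}$, and then some vertex $v$ has degree at least $n/3$.

Put $s=\lceil n/3\rceil$ and $p=\lfloor n/(20L)\rfloor$. There are at most $(p+1)^n\le2^{nL}$ ways to choose $s$ vertices and split them into at most $p$ parts. By convexity, each such choice has at least $\frac12(s^2/p-s)\ge\frac{10}9nL-\frac n2$ pairs inside its parts. So the probability that some $s$ vertices can be partitioned into at most $p$ cliques is at most $2^{-nL/9+n/2}$.

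With probability at least $1-2^{-n}$, the vertex $v$ exists and no such partition does. If $f$ then $\alpha$-preserves $G$ in dimension $d$, the set $V_1(v)$ has at least $s$ vertices. By Observation~\ref{obs:cover} it splits into at most $2^{dm}$ cliques. Thus $2^{dm}\ge p+1>n/(20L)$, which gives the bound because $\log20<5$.

\emph{Upper bound.} By \citet{bollobas}, a uniformly random graph has chromatic number $(1+o(1))\,n/(2L)$ with probability $1-o(1)$. The complement of $G$ is also uniform, so $|P(G)|\le n/L$ with probability $1-o(1)$. A union bound gives $|\kappa(G)|\le3L$ with probability $1-o(1)$. Now apply Proposition~\ref{prop:upper}(i) if $\alpha<1$, and Proposition~\ref{prop:upper}(ii) if $\alpha\ge1$, in which case $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The upper bound holds for every graph, by Proposition~\ref{prop:upper}(i) and (ii).

For the lower bound, let $G$ have the property in Lemma~\ref{lem:count}, and let $f$ $\alpha$-preserve $G$ in a space of doubling dimension $d$. Fix $j\ge3$ and put
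\[
M:=\max\{\lceil\log(2R_j/\alpha)\rceil,\,2j\},
\qquad
K:=\big\lceil|\kappa(G)|\,2^{Md}L^8\big\rceil .
\]
Then $K\ge2^{2jd}L^8$, and $|V_{R_j}(v)|\le K$ for all $v$ by Observation~\ref{obs:cover}. All $kn/2$ edges are short. If $K<n$, Lemma~\ref{lem:key} gives $\frac{k-2}2\log(n/K)\le jd+3\log L+5k$. As $k\ge3$, this implies
\[
\log(n/K)\le\frac{2jd}{k-2}+6\log L+30 .
\]
If $K\ge n$, the last inequality is trivial. Adding $\log K\le\log|\kappa(G)|+Md+8\log L+1$ to it yields
\[
\log\frac{n}{|\kappa(G)|}-14\log L-31\le\Big(M+\frac{2j}{k-2}\Big)d=D_j\,d .
\]
Finally, $R_3=4$, so $D_3=\max\{m+2,6\}+\frac6{k-2}\le m+11$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
By Lemma~\ref{lem:clique} and Theorem~\ref{thm:main}(ii), almost all $G$ satisfy $\dim_\alpha(G)\ge(1-o(1))L/D_j$ for every $j\ge3$. Note that $\log(2\sigma/\alpha)=m$.

\emph{Part (i).} Since $\sigma<2$, the hypothesis forces $\alpha<1/576$, so $m\ge11$. Take $j=\lfloor m/2\rfloor$. Then $2^{-j}\le2^{-(m-1)/2}\le\sqrt\alpha$, so $R_j\le\sigma$ and $\lceil\log(2R_j/\alpha)\rceil\le m$. Hence $D_j\le m+\frac m{k-2}$, which tends to $m$. The matching upper bound is in Theorem~\ref{thm:main}(ii).

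\emph{Part (ii).} Here $m\ge9$. Take $j=5$. Since $R_5=7/4<2\sigma$, we have $D_5\le m+1+\frac{10}{k-2}$, which tends to $m+1$. Proposition~\ref{prop:upper}(iii) gives $\dim_\alpha(G)\le\frac{L}{m+1}+4$.
\end{proof}

\subsection{Proofs from Preservation of Expanders}\label{app:expander}

\begin{proof}[Proof of Theorem~\ref{thm:ramanujan}]
\citet{mss} prove that every bipartite $k$-regular Ramanujan graph has a $2$-lift that is again bipartite Ramanujan. Let $G_0=K_{k,k}$, and let $G_{i+1}$ be such a lift of $G_i$. For $i\le h$ there is a covering map $G_h\to G_i$. Write $G=G_h$, and note that $h=L-O(1)$.

\emph{Lower bound.} This is the argument of \citet{sbv}. The spectral gap of $G$ is at least $k-2\sqrt{k-1}>0$, so its diameter is $\Delta=O(L)$ \citep{hlw}. Any $\alpha$-preserving map has $V_\Delta(v)=V$, and cliques of $G$ have at most two vertices. Observation~\ref{obs:cover} gives $d\,\lceil\log(2\Delta/\alpha)\rceil\ge L-1$, so $d\ge(1-o(1))L/\log L$.

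\emph{The metric.} Put
\[
T:=\lfloor\log L-2\log\log L\rfloor,
\qquad
D:=\Big\lceil\frac h{T-1}\Big\rceil=(1+o(1))\frac L{\log L}.
\]
For $0\le t<T$, let $Q_t$ be the partition of $V$ into the fibers of $G_h\to G_{\max\{h-tD,0\}}$, and let $Q_T=\{V\}$. Thus $Q_0$ consists of singletons and $Q_{T-1}$ has $2k$ parts. For large $h$ these partitions have two properties.
\begin{enumerate}[label=(\alph*),nosep]
\item For $1\le t\le T$, each part of $Q_t$ is a union of at most $2^D$ parts of $Q_{t-1}$.
\item For $0\le t\le T$, the neighbors of the vertices of one part of $Q_t$ lie in at most $k$ parts of $Q_t$.
\end{enumerate}
Property (b) holds because a covering map sends edges to edges of a $k$-regular graph.

Give the edges of $G$ length $\alpha/2<1$. For each $1\le t\le T$, join every two vertices in the same part of $Q_t$ by a \emph{$t$-jump} of length $2^t$. Let $\rho$ be the resulting shortest path metric on $V$. A path between non-neighbors uses a jump or at least two edges of $G$, so it has length at least $\alpha$. Hence the identity map $\alpha$-preserves $G$.

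\emph{Its dimension.} The diameter of $\rho$ is at most $2^T$, so for $R>2^{T+1}$ a single ball of radius $R/2$ covers the space. Now let $R\le2^{T+1}$. Let $t\in\{1,\dots,T\}$ be the largest index with $2^t<R$, and put $t=0$ if there is none.

A path of length less than $R$ uses only jumps of index at most $t$, and these stay inside a part of $Q_t$. It also uses at most $2^{T+2}/\alpha$ edges of $G$. By (b), any ball $B_R(x)$ therefore lies in at most $(k+1)^{2^{T+2}/\alpha}$ parts of $Q_t$. If $t=0$, these parts are single points. If $t\ge1$, then by (a) each splits into at most $2^D$ parts of $Q_{t-1}$, each of diameter at most $2^{t-1}<R/2$. Since $2^T\le L/(\log L)^2$, we conclude that
\[
\dim_\alpha(G)\le D+\frac{2^{T+2}}\alpha\log(k+1)+1=(1+o(1))\frac L{\log L}.\qedhere
\]
\end{proof}

\subsection{Proofs from Partial Preservation}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
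Let $G$ have the property in Lemma~\ref{lem:count}, and rescale so that $r=1$. We may assume $d\le\epsilon L/12$, since otherwise the stated bound exceeds $1$. Put $K=\lceil n^{1-3\epsilon/4}\rceil$.

The ball $B_4(f(v))$ is covered by $2^{3d}\le n^{\epsilon/4}$ balls of radius $1/2$. If one of these contains $f(u)$, then all vertices mapped into it belong to $V_1(u)$, so there are at most $n^{1-\epsilon}$ of them. Hence $|V_4(v)|\le K$ for all $v$. For $n\ge n_0(\epsilon)$ we also have
\[
2^{6d}L^8\le n^{1/4}L^8\le n^{5/8}\le K\le n^{1-\epsilon/2}.
\]
Apply Lemma~\ref{lem:key} with $j=3$, for which $R_3=4$. The number $e$ of short edges satisfies
\[
e\le n+\frac{2n\,(3d+3\log L+5k)}{\epsilon L}.
\]
Dividing by $kn/2$ and using $k\ge3$,
\[
\frac{e}{kn/2}\le\frac2k+\frac{4d+4\log L+20}{\epsilon L}\le\frac2k+\frac{12\,(d+\log L)}{\epsilon L}.\qedhere
\]
\end{proof}

\end{document}
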